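# Product formulas for R-matrices of Nichols algebras with infinite root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiono and Yamane wrote the universal R-matrix of the double of a finite-dimensional Nichols algebra of diagonal type as an ordered product of q-exponentials. We extend this formula to infinite root systems. It holds for the multiparameter quantum groups of all symmetrizable Kac–Moody algebras, for affine types at all roots of unity, and for every diagonal braiding that satisfies a numerical condition on its rays of roots. The main tool is a factorization of the canonical element along rays, valid for every connected graded braided bialgebra. Some hypothesis is necessary: for an explicit family of rank two braidings, including type $A(0,2)^{(4)}$, no convexly ordered product formula exists.

## 1. Introduction

### 1.1. The problem

Let $k$ be algebraically closed of characteristic zero, and let $\mathbb N=\{0,1,\dots\}$. Let $\mathbf q=(q_{ij})$ be a $\theta\times\theta$ matrix over $k^\times$, and let $\chi$ be the bicharacter of $\mathbb Z^\theta$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. The Nichols algebra $B=\mathcal B_{\mathbf q}$ is $\mathbb N^\theta$-graded, with generators $x_i$ of degree $\alpha_i$ and braided coproduct $\Delta$. Its graded dual $B^*$ is an algebra under $fg=(f\otimes g)\Delta$. Let $\Theta_\gamma\in B_\gamma\otimes B_\gamma^*$ be the canonical element, and put
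$$\Theta=\sum_\gamma\Theta_\gamma\ \in\ \mathcal E(B):=\prod_\gamma B_\gamma\otimes B^*_\gamma .$$
The product in $\mathcal E(B)$ is $(x\otimes f)(y\otimes g)=xy\otimes fg$.

In the notation of [AY], $B=\mathfrak u^+(\chi)$, the skew-Hopf pairing identifies $\mathfrak u^-(\chi)$ with the algebra $B^*$, and $\Theta=\sum_\beta\mathcal C_\beta$. The R-matrix on highest weight modules is $\Theta f_{xy}^{-1}$, with $f_{xy}$ an explicit diagonal operator [AY, §3]. In the finite-dimensional case the universal R-matrix is $\Theta^{21}\mathcal R_1$, with $\mathcal R_1$ the group part [AY, §4]. So factorizing the R-matrix means factorizing $\Theta$.

Let $N(q)$ be the order of $q$ if $q\ne1$ is a root of unity, and $\infty$ otherwise. Put $\exp_q(z)=\sum_{0\le n<N(q)}z^n/(n)_q!$.

**Definition.** A *product formula* for $B$ consists of a totally ordered set $\Lambda$ and elements $E_\lambda\in B_{\beta_\lambda}$, $F_\lambda\in B^*_{\beta_\lambda}$, with $\beta_\lambda\neq0$, satisfying two conditions. Write $q_\lambda=\chi(\beta_\lambda,\beta_\lambda)$. First, the ordered monomials $E^a=\prod_\lambda E_\lambda^{a_\lambda}$, with $a$ finitely supported and $0\le a_\lambda<N(q_\lambda)$, form a basis of $B$. Second,
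$$\Theta=\prod_{\lambda\in\Lambda}\exp_{q_\lambda}(E_\lambda\otimes F_\lambda).\tag{1}$$

Ordered products increase from left to right. Given the first condition, (1) is equivalent to the duality of PBW bases
$$F^b(E^a)=\delta_{ab}\prod_\lambda(a_\lambda)_{q_\lambda}!\,.\tag{2}$$

### 1.2. Previous results

Product formulas for quantum groups of finite type are due to Rosso, Kirillov–Reshetikhin and Levendorskii–Soibelman [Ro1, KR, LS]. The finite super types are due to Khoroshkin–Tolstoy and Yamane [KT1, Y]. Angiono and Yamane [AY] proved (2) for all diagonal braidings with finite root system, and deduced the formula for the universal R-matrix when $\dim B<\infty$. There is also an approach through Lyndon words, used in finite type by Martin–Tsymbaliuk [MT]. It goes back to Rosso's unpublished preprint [Ro2], which I know only through such accounts.

For affine types with generic parameter, formulas were found by Khoroshkin–Tolstoy, Levendorskii–Soibelman–Stukopin, Damiani and Ito [KT2, LSS, D, I]. Recent work treats affine super type $A$ [Lee] and two-parameter $A_1^{(1)}$ [LMY]. The latter paper, from 2026, leaves type $A(0,2)^{(4)}$ for future work.

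For arbitrary $\mathbf q$ one has Kharchenko's PBW basis [Kh] and the Graña–Heckenberger factorization into subquotients [GH]. These do not give (2). I know of no product formula for Kac–Moody algebras of indefinite type.

### 1.3. Results

A *ray* is a set $\rho=\{\beta,2\beta,\dots\}$ with $\beta\in\mathbb N^\theta$ nonzero and indivisible. The Hilbert series of $B$ factors uniquely as
$$\sum_\gamma\dim B_\gamma\, z^\gamma=\prod_\rho h_\rho,\qquad h_\rho=1+\sum_{\gamma\in\rho}h_{\rho,\gamma}z^\gamma .$$
Put $\Phi=\{\rho: h_\rho\ne1\}$. For $\mathcal B_{\mathbf q}$ these are the rays containing a root, that is, the degree of a Kharchenko PBW generator. We call $\rho$

- *thin* if $h_{\rho,\gamma}\le1$ for all $\gamma\in\rho$;
- *generic* if $\chi(\beta,\beta)$ is not a root of unity.

A total order on $\Phi$ is *convex* if, whenever $\Phi$ is cut into an initial segment and its complement, the monoids generated by the two parts meet only in $0$. Convex orders always exist (§2.1).

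**Theorem A.** *Suppose that one of the following holds.*

(a) *Every ray in $\Phi$ is generic or thin.*

(b) *$q_{ii}=q^{2d_i}$ and $q_{ij}q_{ji}=q^{2d_ia_{ij}}$, where $(a_{ij})$ is any symmetrizable generalized Cartan matrix, the $d_i$ are positive integers with $(d_ia_{ij})$ symmetric, and $q$ is not a root of unity.*

(c) *$\mathbf q$ has the form in* (b)*, with $(a_{ij})$ affine and $q\in k^\times$ arbitrary.*

*Then for every convex order on $\Phi$, the algebra $\mathcal B_{\mathbf q}$ has a product formula subordinate to that order, meaning that the ray of $\beta_\lambda$ increases weakly with $\lambda$.*

If the root system is finite, each ray contains at most one root, of multiplicity one, so all rays are thin. The orders given by reduced expressions of the longest element are convex, and so are their reverses. Thus (a) contains the product formula of [AY], and by the uniqueness statement (U) below the factors agree. Case (a) also covers braidings for which no reflection is defined. For example, it applies to all complex $\mathbf q$ with $|q_{ii}|<1$ and $|q_{ij}q_{ji}|\le1$.

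The first step needs no hypothesis and is not limited to diagonal type.

**Theorem B.** *Let $B$ be any connected graded braided bialgebra as in §2, and fix a convex order on $\Phi$. For $\rho\in\Phi$ there are perfectly paired graded subalgebras $B^\rho\subset B$ and $B^{*\rho}\subset B^*$, with Hilbert series $h_\rho$, such that:*

1. *ordered multiplication $\bigotimes_\rho B^\rho\to B$ is bijective;*
2. *$\Theta=\prod_\rho\Theta^\rho$, where $\Theta^\rho$ is the canonical element of the pairing between $B^\rho$ and $B^{*\rho}$;*
3. *$B^\rho$ is a braided bialgebra, with dual algebra $B^{*\rho}$. Its coproduct consists of the components of $\Delta$ having both degrees in $\rho\cup\{0\}$.*

The last theorem shows that the hypotheses of Theorem A cannot simply be dropped.

**Theorem C.** *Let $\theta=2$ and*
$$q_{11}q_{12}q_{21}q_{22}=-1,\qquad q_{11}\ne-1,\qquad q_{22}\neq-1,\qquad q_{12}q_{21}\ne1 .$$
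*Then $\mathcal B_{\mathbf q}$ has no product formula subordinate to a convex order.*

This includes $q_{11}=q$, $q_{22}=-q$, $q_{12}q_{21}=q^{-2}$ with $q^2\ne1$, the braiding of type $A(0,2)^{(4)}$ studied in [Li]. So in the case left open in [LMY], no choice of root vectors gives a formula of the usual shape.

I do not classify all $\mathbf q$ admitting a product formula. The root vectors in Theorem A come from a recursion that is finite in each degree, rather than from closed expressions.

**Sources of the methods.** Section 2 adapts the Harder–Narasimhan formalism, and formula (4) is Reineke's inversion formula [Re]. For $U_q^+(\mathfrak g)$, Theorem B has a categorical counterpart in the semicuspidal decompositions of Tingley–Webster [TW], whose notion of convexity I follow. Slope factorizations of R-matrices of quiver shuffle algebras are due to Neguț [N], and slope subquotients of rank two Nichols algebras appear in [AAH]. Lemma 3.2 is a version of a rigidity theorem of Aguiar–Mahajan [AM]. The use of anisotropy in §4 follows Sevenhant–Van den Bergh [SV].

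## 2. Factorization along rays

In this section the field is arbitrary. Let $\Gamma=\mathbb N^{(J)}$ be a free commutative monoid with an additive *height* $|\cdot|:\Gamma\to\mathbb N$. We assume that nonzero elements have positive height, and that there are finitely many elements of each height. We will need infinite $J$ in §3.

A *connected bialgebra* is a braided bialgebra $B=\bigoplus_{\gamma\in\Gamma}B_\gamma$ with graded product and coproduct, $B_0=k$, $\dim B_\gamma<\infty$, and braiding satisfying $c(B_\alpha\otimes B_\beta)=B_\beta\otimes B_\alpha$. It is *diagonal* if $c$ is the flip multiplied by a bicharacter $\chi(\alpha,\beta)$. The graded dual $B^*$, with the transposed structure maps, is again a connected bialgebra. The definitions of §1 carry over.

Write $\Delta_{\alpha,\beta}:B_{\alpha+\beta}\to B_\alpha\otimes B_\beta$ for the components of $\Delta$. We identify $\mathcal E(B)$ with the algebra of degree-preserving endomorphisms of $B$ under convolution. Then $\Theta=\mathrm{id}_B$.

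An element of $\mathcal E(B)$ is *supported on* $X\subset\Gamma$ if its components outside $X\cup\{0\}$ vanish. If $X$ is closed under addition, the elements with constant term $1$ supported on $X$ form a group. We also use the following fact.

**(U)** For a given total order on rays, an element has at most one expression $\prod_\rho X^\rho$ with each $X^\rho$ of constant term $1$ and supported on $\rho$. The same holds modulo heights $>n$.

Indeed, for $\gamma\in\rho$ the degree $\gamma$ component of the product is $X^\rho_\gamma$ plus products of components of smaller height.

### 2.1. Slope orders

Enumerate $J$ and choose an additive map $\xi:\Gamma\to\mathbb R$. The *slope* of $\gamma\ne0$ is $(\xi(\gamma),\gamma)/|\gamma|\in\mathbb R\times\mathbb R^{(J)}$. We compare slopes lexicographically, writing $\alpha\prec\beta$ and $\alpha\preceq\beta$. Two elements have the same slope exactly when they lie on the same ray. We thus obtain a total order on all rays, called a *slope order*.

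The slope of a sum is a convex combination, with positive weights, of the slopes of the summands. So a sum of elements $\succeq\gamma$ is $\succeq\gamma$, strictly if one summand is $\succ\gamma$. The same holds with the inequalities reversed. In particular slope orders are convex.

Fix a slope order. For $\gamma\ne0$ put
$$D(\gamma)=\{\alpha\in\Gamma\setminus\{0\}:\ \gamma-\alpha\in\Gamma,\ \alpha\prec\gamma\},$$
$$S_\gamma=\bigcap_{\alpha\in D(\gamma)}\ker\Delta_{\alpha,\gamma-\alpha}\ \subset B_\gamma,\qquad U_\gamma=\sum_{\alpha\in D(\gamma)}B_\alpha B_{\gamma-\alpha}.$$
Define $S'_\gamma,U'_\gamma\subset B^*_\gamma$ in the same way. Then $S_\gamma=(U'_\gamma)^\perp$ and $S'_\gamma=U_\gamma^\perp$.

A *type* of $\gamma$ is a sequence $\tau=(\gamma_1\prec\dots\prec\gamma_r)$ with sum $\gamma$. Put $S_\tau=S_{\gamma_1}\cdots S_{\gamma_r}$.

**Lemma 2.1.** *Let $(\gamma_1,\dots,\gamma_r)$ and $(\delta_1,\dots,\delta_s)$ be types of $\gamma$, and let $y_i\in S_{\gamma_i}$ and $f_j\in S'_{\delta_j}$. Then $(f_1\cdots f_s)(y_1\cdots y_r)$ equals $\prod_i f_i(y_i)$ if the types coincide, and is zero otherwise.*

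*Proof.* By the bialgebra axiom, the value is a sum over $r\times s$ matrices $(\alpha_{ij})$ with entries in $\Gamma$, row sums $\gamma_i$ and column sums $\delta_j$. The term of a matrix is computed as follows. Take the component of degrees $(\alpha_{i1},\dots,\alpha_{is})$ of the iterated coproduct of each $y_i$. Rearrange the factors by the braiding, which preserves their degrees. Finally apply $f_j$ to the product of the factors of degrees $\alpha_{1j},\dots,\alpha_{rj}$.

Suppose the term is nonzero. Since $y_i\in S_{\gamma_i}$, the first nonzero entry of row $i$ is $\succeq\gamma_i$. Since $f_j$ kills $U_{\delta_j}$, the first nonzero entry of column $j$ is $\succeq\delta_j$.

Summing the first column gives $\delta_1\succeq\gamma_1$, strictly unless $\alpha_{i1}=0$ for all $i>1$. Summing the first row gives $\gamma_1\succeq\delta_1$, strictly unless $\alpha_{1j}=0$ for all $j>1$. Neither inequality can be strict. Hence $\alpha_{11}=\gamma_1=\delta_1$ is the only nonzero entry in the first row and column.

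Delete this row and column and repeat. We find that $r=s$ and the matrix is diagonal. The term of the diagonal matrix is $\prod_i f_i(y_i)$. ∎

**Lemma 2.2.** *For every $\gamma\ne0$, we have $B_\gamma=S_\gamma\oplus U_\gamma$, and the pairing of $S_\gamma$ with $S'_\gamma$ is perfect. Multiplication gives an isomorphism*
$$\bigoplus_{\tau\text{ a type of }\gamma}S_{\gamma_1}\otimes\dots\otimes S_{\gamma_r}\ \xrightarrow{\ \sim\ }\ B_\gamma .\tag{3}$$
*The same holds for $B^*$.*

*Proof.* We use induction on $|\gamma|$. Let $M$ be the sum of the $S_\tau$ over types of $\gamma$ of length at least two. Such types have $\gamma_1\prec\gamma$, so $M\subset U_\gamma$.

Suppose $M\ne U_\gamma$. Among the $\alpha\in D(\gamma)$ with $B_\alpha B_{\gamma-\alpha}\not\subset M$, choose one of least slope, and subject to that, of greatest height. By induction $B_\alpha=S_\alpha+U_\alpha$. The elements of $D(\alpha)$ lie in $D(\gamma)$ and have smaller slope than $\alpha$. Hence $U_\alpha B_{\gamma-\alpha}\subset M$.

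Also by induction, $B_{\gamma-\alpha}$ is the sum of the $S_\tau$ over types $\tau=(\delta_1,\dots,\delta_s)$ of $\gamma-\alpha$. If $\alpha\prec\delta_1$, then $S_\alpha S_\tau\subset M$ by definition. Otherwise $\alpha'=\alpha+\delta_1$ satisfies $\alpha'\preceq\alpha\prec\gamma$ and $|\alpha'|>|\alpha|$. The choice of $\alpha$ then gives $S_\alpha S_\tau\subset B_{\alpha'}B_{\gamma-\alpha'}\subset M$. Thus $B_\alpha B_{\gamma-\alpha}\subset M$, a contradiction. So $M=U_\gamma$, and likewise for $B^*$.

Consider the multiplication maps
$$\bigoplus_{\tau,\ r\ge2}\ \bigotimes_i S_{\gamma_i}\to U_\gamma,\qquad \bigoplus_{\tau,\ r\ge2}\ \bigotimes_i S'_{\gamma_i}\to U'_\gamma .$$
We have shown that they are surjective. By Lemma 2.1 and induction, the pairing they induce between their sources is perfect. So both maps are bijective, and $U_\gamma$ is perfectly paired with $U'_\gamma$. Therefore $B_\gamma=U_\gamma\oplus(U'_\gamma)^\perp=U_\gamma\oplus S_\gamma$, and $S'_\gamma=U_\gamma^\perp$ is dual to $S_\gamma$. This also gives (3), and the argument for $B^*$ is symmetric. ∎

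*Proof of Theorem B for slope orders.* Put
$$B^\rho=k\oplus\bigoplus_{\gamma\in\rho}S_\gamma,\qquad B^{*\rho}=k\oplus\bigoplus_{\gamma\in\rho}S'_\gamma .$$
Lemma 2.2 gives assertion 1, and hence shows that $B^\rho$ has Hilbert series $h_\rho$. In particular $B^\rho=k$ for $\rho\notin\Phi$. By Lemma 2.1, ordered products of dual bases of the spaces $S_\gamma$ and $S'_\gamma$ are dual bases of $B$ and $B^*$. This is assertion 2.

Let $x,y\in B^\rho$ be homogeneous. The left tensor factors in $\Delta x$ and $\Delta y$ have degrees that are zero or $\succeq\rho$. The same therefore holds for $\Delta(xy)$, so $xy\in B^\rho$. Moreover, a sum of two such degrees lies in $\rho\cup\{0\}$ only if both do. Hence
$$\Delta^\rho=\sum_{\alpha,\beta\in\rho\cup\{0\}}\Delta_{\alpha,\beta}$$
is multiplicative on $B^\rho$. The same argument shows that $B^{*\rho}$ is a subalgebra.

Now let $\alpha,\beta\in\rho$ and $x\in S_{\alpha+\beta}$. If $\alpha'\in D(\alpha)$ and $\beta'\in D(\beta)$, then $\alpha'$ and $\alpha+\beta'$ lie in $D(\alpha+\beta)$. Coassociativity gives
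$$(\Delta_{\alpha',\alpha-\alpha'}\otimes\mathrm{id})\Delta_{\alpha,\beta}\,x=0,\qquad(\mathrm{id}\otimes\Delta_{\beta',\beta-\beta'})\Delta_{\alpha,\beta}\,x=0 .$$
Thus $\Delta^\rho(B^\rho)\subset B^\rho\otimes B^\rho$. Coassociativity of $\Delta^\rho$ is inherited from $\Delta$. The braiding commutes with the maps $\Delta_{\alpha,\beta}$, so it preserves $B^\rho\otimes B^\rho$. Finally, $(fg)(x)=(f\otimes g)\Delta^\rho x$ for $f,g\in B^{*\rho}$. This proves assertion 3. ∎

As an endomorphism, $\Theta^\rho$ is a projection onto $B^\rho$. It has a closed formula.

**Lemma 2.3.** *For a slope order and $\gamma\in\rho$,*
$$\Theta^\rho_\gamma=\sum(-1)^{r-1}\,\Theta_{\gamma_1}\cdots\Theta_{\gamma_r},\tag{4}$$
*where the sum is over sequences of nonzero elements with $\gamma_1+\dots+\gamma_r=\gamma$ and $\gamma_1+\dots+\gamma_j\prec\gamma$ for $1\le j<r$.*

*Proof.* The element $X=(\prod_{\sigma\prec\rho}\Theta^\sigma)^{-1}$ is supported on degrees $\prec\rho$. The product $X\Theta=\prod_{\sigma\succeq\rho}\Theta^\sigma$ vanishes in these degrees and agrees with $\Theta^\rho$ on $\rho$. Hence
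$$X_\alpha=-\sum_{\alpha'\ne\alpha}X_{\alpha'}\Theta_{\alpha-\alpha'}\quad(\alpha\prec\rho),\qquad \Theta^\rho_\gamma=\sum_\alpha X_\alpha\Theta_{\gamma-\alpha}.$$
Substitute the first identity repeatedly into the second. ∎

### 2.2. Arbitrary convex orders

Fix a convex order on $\Phi$ and an integer $n$, and work modulo heights $>n$. Let $\rho_1<\dots<\rho_m$ be the rays of $\Phi$ that contain an element of height at most $n$.

For $0<i<m$, the real cones spanned by $\rho_1,\dots,\rho_i$ and by $\rho_{i+1},\dots,\rho_m$ meet only in $0$. Otherwise these rational polyhedral cones would share a nonzero rational point, and a multiple of it would contradict convexity. Their sections at height one are therefore disjoint polytopes. So there is an additive function $\zeta_i$ that is negative on $\rho_1,\dots,\rho_i$ and positive on $\rho_{i+1},\dots,\rho_m$. Put $\zeta_0=|\cdot|$ and $\zeta_m=-|\cdot|$.

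A suitable positive combination $\xi_i$ of $\zeta_{i-1}$ and $\zeta_i$ vanishes on $\rho_i$. It is negative on the earlier rays and positive on the later ones. The slope order defined by $\xi_i$ gives
$$\Theta\equiv L_iM_iR_i .$$
Here $M_i$ is the factor of $\rho_i$, the element $L_i$ is supported on the monoid generated by the earlier rays, and $R_i$ is supported on the monoid generated by the later rays. Consequently
$$L_{i+1}^{-1}L_iM_i\equiv M_{i+1}R_{i+1}R_i^{-1}.$$
The left side is supported on $\{\zeta_i<0\}$ and the right side on $\{\zeta_i>0\}$, so both are $1$. Since $L_1\equiv R_m\equiv1$, we obtain $\Theta\equiv M_1\cdots M_m$.

By (U), these factorizations are compatible as $n$ grows. They define a factorization $\Theta=\prod_\rho\Theta^\rho$. Let $B^\rho$ and $B^{*\rho}$ be the images of the endomorphism $\Theta^\rho$ and of its transpose. By construction:

**(L)** For each $\rho$ and $n$, the objects $\Theta^\rho$, $B^\rho$ and $B^{*\rho}$ agree in heights $\le n$ with those of some slope order.

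Hence all assertions of Theorem B about a single ray follow from §2.1. The identity $\mathrm{id}_B=\prod_\rho\Theta^\rho$ shows that $\bigotimes_\rho B^\rho\to B$ is surjective. It is bijective because the Hilbert series agree. This proves Theorem B. ∎

**Corollary 2.4.** *A diagonal connected bialgebra has a product formula subordinate to a given convex order if and only if every $B^\rho$ has a product formula.*

*Proof.* Product formulas for the $B^\rho$ can be concatenated by Theorem B. Conversely, suppose a subordinate product formula is given. By (U),
$$\Theta^\rho=\prod_{\beta_\lambda\in\rho}\exp_{q_\lambda}(E_\lambda\otimes F_\lambda).$$
The monomials $E^a$ are linearly independent, and so are the $F^a$ by (2). Taking the images of $\Theta^\rho$ and its transpose, we see that the monomials involving only indices with $\beta_\lambda\in\rho$ are bases of $B^\rho$ and $B^{*\rho}$. ∎

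### 2.3. Non-diagonal Nichols algebras

Let $M$ be a finite direct sum of finite-dimensional simple Yetter–Drinfeld modules over a Hopf algebra with bijective antipode. Suppose that $B=\mathcal B(M)$ is finite-dimensional. By Heckenberger–Schneider [HS], there is an isomorphism of graded Yetter–Drinfeld modules $B\cong\bigotimes_\beta\mathcal B(M_\beta)$. Here the positive roots $\beta$ are pairwise non-proportional, and $M_\beta$ is simple of degree $\beta$.

**Corollary 2.5.** *For every convex order, $B^\rho\cong\mathcal B(M_\beta)$ when $\rho$ contains the root $\beta$. Thus $\Theta$ is the ordered product of the canonical elements of the Nichols algebras $\mathcal B(M_\beta)$.*

*Proof.* By (4) and (L), the $B^\rho$ are Yetter–Drinfeld submodules. Take Hilbert series with coefficients in the commutative Grothendieck ring of finite-dimensional Yetter–Drinfeld modules. Uniqueness of factorization along rays shows that $B^\rho$ and $\mathcal B(M_\beta)$ have the same series. In particular the lowest positive component of $B^\rho$ is isomorphic to $M_\beta$. It is primitive in $B^\rho$, so the subalgebra it generates maps onto $\mathcal B(M_\beta)$. Comparing dimensions finishes the proof. ∎

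## 3. Factorizing a single ray

We return to characteristic zero. Let $H$ be a diagonal connected bialgebra, $H_+$ its augmentation ideal, and $P=P(H)$ its space of primitive elements. Call $H$ *split* if $H_+=P\oplus H_+^2$. In that case $P$ generates $H$.

Suppose that $f\in H^*_\beta$, with $\beta\ne0$, vanishes on $H_+^2$. Put $\partial_f=(f\otimes\mathrm{id})\Delta$ and $\partial'_f=(\mathrm{id}\otimes f)\Delta$. For homogeneous $x,y$ and $g\in H^*$,
$$\begin{aligned}
\partial_f(xy)&=\partial_f(x)y+\chi(\deg x,\beta)\,x\,\partial_f(y), & (fg)(x)&=g(\partial_fx),\\
\partial'_f(xy)&=x\,\partial'_f(y)+\chi(\beta,\deg y)\,\partial'_f(x)y, & (gf)(x)&=g(\partial'_fx).
\end{aligned}\tag{5}$$

**Lemma 3.1.** *Let $H$ be split, let $(p_j)$ be a homogeneous basis of $P$, and put $\chi_{ij}=\chi(\deg p_i,\deg p_j)$. If $\chi_{ij}\chi_{ji}=1$ for all $i\ne j$, then $H$ has a product formula with $E_j=p_j$, taken in any order.*

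*Proof.* The elements $p_ip_j-\chi_{ij}p_jp_i$ with $i\neq j$ are primitive. So is $p_j^{N(\chi_{jj})}$ when the exponent is finite. These elements lie in $H_+^2$, so they vanish. Hence the ordered monomials $p^a$ with $a_j<N(\chi_{jj})$ span $H$.

Define $f_j$ by $f_j(p_i)=\delta_{ij}$ and $f_j(k+H_+^2)=0$. By (5), $\partial_{f_j}$ removes one letter $p_j$ from a monomial, and $\partial_{f_j}(p_j^n)=(n)_{\chi_{jj}}p_j^{n-1}$. Applying these operators in increasing order gives
$$f^b(p^a)=\delta_{ab}\prod_j(a_j)_{\chi_{jj}}!\,.$$
This proves both linear independence and (2). ∎

**Lemma 3.2.** *Let $H$ be $\mathbb N$-graded with $\chi(m,n)=t^{mn}$, where $t$ is not a root of unity. Then $H$ is split, and the bialgebra map $T(P)\to H$ is an isomorphism.*

*Proof.* Since $H$ is connected, it has an antipode $\mathcal S$. For $x\in H_m$ and $y\in H_n$ with $m,n>0$, we have $\mathcal S(xy)=t^{mn}\mathcal S(y)\mathcal S(x)$ and $\mathcal S(x)\equiv-x \pmod{H_+^2}$. Therefore, for $y_i\in H_{n_i}$ with $n_i>0$,
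$$\mathcal S^2(y_1\cdots y_r)\equiv t^{2\sum_{i<j}n_in_j}\,y_1\cdots y_r\pmod{H_+^{r+1}} .$$
For $r\ge2$ the scalar differs from $1$. So $H_+^r/H_+^{r+1}$ is spanned by eigenvectors of $\mathcal S^2$ with eigenvalues other than $1$. The filtration is finite in each degree, so $\mathcal S^2-\mathrm{id}$ is injective on $H_+^2$. It vanishes on $P$, whence $P\cap H_+^2=0$.

The same argument gives $P(H^*)\cap(H^*_+)^2=0$. Taking annihilators in each positive degree yields $H_+^2+P=H_+$. So $H$ is split and $T(P)\to H$ is surjective.

The bialgebra $T(P)$ also satisfies the hypothesis, so its space of primitives is exactly $P$. A nonzero element of least degree in the kernel of $T(P)\to H$ would be primitive. As the map is injective on $P$, the kernel is zero. ∎

Freeness gives $H$ a finer grading, to which Theorem B can be applied again.

**Proposition 3.3.** *Every $H$ as in Lemma 3.2 has a product formula.*

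*Proof.* Assume $H\ne k$, and let $m(H)$ be the least positive degree occurring in $H$. Choose a homogeneous basis $(p_j)_{j\in J}$ of $P$. Then $H=T(P)$ is a connected bialgebra graded by $\mathbb N^{(J)}$, where $p_j$ has the $j$-th basis vector as its degree. Take the original degree as the height, so that the braiding is given by $t^{|\alpha||\beta|}$.

Apply Theorem B to this grading and a slope order. There are two kinds of rays $\sigma$.

- If $\sigma$ is the $j$-th coordinate ray, then $H^\sigma=k[p_j]$. By Lemma 3.1, $\Theta^\sigma$ is a single q-exponential.
- Otherwise every element of $\sigma$ involves at least two generators. Then $H^\sigma$, graded by height, again satisfies the hypothesis of Lemma 3.2. Either $H^\sigma=k$ or $m(H^\sigma)\ge2m(H)$.

Keep the factors of the first kind, and repeat the construction inside each nontrivial factor of the second kind. At each step, Theorem B embeds the new factors and their duals as subalgebras of the old ones.

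After $r$ rounds we have an ordered tensor decomposition of $H$ and a matching factorization of $\Theta$. Each factor is either a polynomial algebra contributing one q-exponential, or has no components in positive degrees below $2^r$. Later rounds change neither the exponentials already found nor their relative order.

Let $\Lambda$ be the ordered set of all exponentials found in this way. In degree $n$, both the basis property and (1) hold as soon as $2^r>n$. ∎

## 4. Proof of Theorem A

**Reduction to symmetric $\mathbf q$.** Let $\omega$ be a bicharacter. Multiply the product on $B_\alpha\otimes B_\beta$ by $\omega(\alpha,\beta)$, and divide $\Delta_{\alpha,\beta}$ by $\omega(\alpha,\beta)$. This turns $\mathcal B_{\mathbf q}$ into the Nichols algebra of the matrix with entries $q_{ij}\,\omega(\alpha_i,\alpha_j)/\omega(\alpha_j,\alpha_i)$.

The algebra $\mathcal E(B)$ and the scalars $\chi(\beta,\beta)$ are unchanged, and monomials are only rescaled. So product formulas are preserved. We may therefore assume that $\mathbf q$ is symmetric, and in cases (b) and (c) that $q_{ij}=q^{d_ia_{ij}}$.

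For symmetric $\mathbf q$, the Nichols algebra has a nondegenerate graded symmetric bilinear form with $(xy,z)=(x\otimes y,\Delta z)$; see [Lu, §1.2] and [AS, §2]. This form identifies $B$ with $B^*$. For a slope order it identifies $S_\gamma$ with $S'_\gamma$, and so by (L) it identifies $B^\rho$ with $B^{*\rho}$ for every convex order.

Hence the form is nondegenerate on $H=B^\rho$, and $P(H)$ is the orthogonal of $H_+^2$ in $H_+$. In particular:

**(S)** If $(x,x)\ne0$ for every nonzero homogeneous $x\in B^\rho$, then $B^\rho$ is split.

This argument does not need the field to be algebraically closed. By Corollary 2.4 it remains to find a product formula for each $B^\rho$.

**Generic rays.** Let $\beta$ generate $\rho$, and place $B^\rho_{n\beta}$ in degree $n$. Proposition 3.3 applies with $t=\chi(\beta,\beta)$.

**Thin rays.** A nondegenerate form on a line has no nonzero isotropic vector, so $B^\rho$ is split by (S). Let $p_i,p_j$ be distinct members of a homogeneous basis of its primitives. By thinness, $p_ip_j$ and $p_jp_i$ are linearly dependent. So are their reduced coproducts
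$$p_i\otimes p_j+\chi_{ij}\,p_j\otimes p_i,\qquad p_j\otimes p_i+\chi_{ji}\,p_i\otimes p_j .$$
Thus $\chi_{ij}\chi_{ji}=1$, and Lemma 3.1 applies. This proves case (a).

**Kac–Moody types.** Put $\alpha_i\cdot\alpha_j=d_ia_{ij}$, so that $\chi(\beta,\beta)=q^{\beta\cdot\beta}$. Call a ray *isotropic* if its elements satisfy $\beta\cdot\beta=0$. Let $\mathbf f$ be Lusztig's algebra, which is the Nichols algebra of $(v^{d_ia_{ij}})$ over $\mathbb Q(v)$. We use two results from [Lu].

- $\mathbf f$ has a homogeneous basis with $(b,b')\in\delta_{bb'}+v^{-1}\mathbb Z[[v^{-1}]]$ [Lu, Theorem 14.2.3].
- $\mathbf f$ has the same Hilbert series as $U(\mathfrak n^+)$, where $\mathfrak n^+$ is the positive part of the Kac–Moody algebra $\mathfrak g$ [Lu, §33.1].

The first result implies that $(x,x)\ne0$ for $x\neq0$. To see this, scale $x=\sum c_bb$ by a power of $v$ so that all $c_b$ lie in $\mathbb Q[[v^{-1}]]$ and some constant term is nonzero. The constant term of $(x,x)$ is then a nonzero sum of rational squares.

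Fix a slope order. By (S), every $\mathbf f^\rho$ is split. If $\rho$ is isotropic, the braiding on $\mathbf f^\rho$ is the flip. Commutators of primitive elements are then primitive and lie in $(\mathbf f^\rho_+)^2$, so they vanish. Since the primitives generate, $\mathbf f^\rho$ is commutative and cocommutative.

We now specialize $v$ to $q$. Let $R=\mathbb Q[v^{\pm1}]$, and let $\mathbf f_R$ be the $R$-subalgebra generated by the standard generators of $\mathbf f$. Its homogeneous components are finitely generated and torsion-free, hence free, and $\Delta(\mathbf f_R)\subset\mathbf f_R\otimes_R\mathbf f_R$.

The bialgebra $k\otimes_R\mathbf f_R$ is generated by its height one part, which has braiding matrix $\mathbf q$. It therefore maps onto $B$. We obtain a map $\phi:\mathbf f_R\to B$ that respects products and coproducts and whose image spans $B$.

By (4), the projection $\Theta^\rho$ of $\mathbf f$ preserves $\mathbf f_R$, and $\phi$ intertwines it with the projection $\Theta^\rho$ of $B$. So $B^\rho$ is spanned by the image under $\phi$ of $\Theta^\rho(\mathbf f_R)=\mathbf f^\rho\cap\mathbf f_R$. In degree $\gamma$ this is a free $R$-module of rank $\dim\mathbf f^\rho_\gamma$. For every $q\in k^\times$ we conclude:

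1. $\dim B^\rho_\gamma\le\dim\mathbf f^\rho_\gamma$ for all $\gamma$;
2. if $\rho$ is isotropic, then $B^\rho$ is commutative and cocommutative.

By (L), the second conclusion holds for every convex order on $\Phi$. So for isotropic $\rho$, the Milnor–Moore theorem shows that $B^\rho$ is the symmetric algebra on its primitives. It is split, and Lemma 3.1 applies.

In case (b), every non-isotropic ray is generic. In case (c), a non-isotropic ray contains at most one root of $\mathfrak g$, and that root is real and has multiplicity one. Such a ray is thin for $\mathbf f$, and hence thin for $B$ by the first conclusion. Every ray has now been treated, and Theorem A follows. ∎

**Remark.** In case (b) all $N(q_\lambda)$ are infinite. If $q$ is transcendental over $\mathbb Q$, comparison of Hilbert series shows that (1) has exactly $\dim\mathfrak g_\beta$ factors of degree $\beta$, for every positive root $\beta$.

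**Example.** Take the hyperbolic Cartan matrix with $a_{12}=a_{21}=-3$ and $d_1=d_2=1$, with $q$ transcendental and $\alpha_1\prec\alpha_2$. Put $\delta=\alpha_1+\alpha_2$, so that $t=\chi(\delta,\delta)=q^{-2}$. The roots $\delta,2\delta,3\delta$ have multiplicities $1,1,3$. The ray algebra thus has dimensions $1,2,5$ in these degrees, and by Lemma 3.2 its primitive spaces have dimensions $1,1,2$.

The first round of Proposition 3.3 gives the root vector $\psi=x_2x_1-q_{21}x_1x_2$, one root vector $p$ of degree $2\delta$, and two of degree $3\delta$. If $\psi$ is placed before $p$, the second round gives the third root vector of degree $3\delta$, namely $p\psi-t^2\psi p$.

## 5. Proof of Theorem C

**Lemma 5.1.** *Let $H$ be an $\mathbb N$-graded diagonal connected bialgebra with $\chi(m,n)=(-1)^{mn}$. Suppose that $H_1=k\psi$, that $\psi^2\ne0$, and that $\Delta_{1,1}\ne0$. Then $H$ has no product formula.*

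*Proof.* Suppose it has one. Exactly one $E_\lambda$ has degree one, and after rescaling it is $\psi$. Let $f$ be its partner, so that $f(\psi)=1$. Since $N(-1)=2$, the element $\psi^2$ is not an allowed monomial. So the $E_\lambda$ of degree two form a basis $e_1,\dots,e_m$ of $H_2$. Write $\Delta_{1,1}e_i=\kappa_i\,\psi\otimes\psi$.

Let $w_i$ be whichever of $\psi e_i$ and $e_i\psi$ is an ordered monomial, and let $W$ be the span of the $w_i$. The $w_i$ and the $E_\lambda$ of degree three form a basis of $H_3$. By (2),
$$W=\{x\in H_3:\ F_\lambda(x)=0\text{ for all }\lambda\text{ of degree }3\}.$$

Put $\partial=\partial_f$ and $\partial'=\partial'_f$. Then $\partial\psi=\partial'\psi=1$ and $\partial e_i=\partial'e_i=\kappa_i\psi$. By (5),
$$\partial(e_i\psi)=\partial'(\psi e_i)=e_i+\kappa_i\psi^2,\qquad \partial(\psi e_i)=\partial'(e_i\psi)=e_i-\kappa_i\psi^2 .\tag{6}$$
Thus $\partial+\partial'$ sends both $e_i\psi$ and $\psi e_i$ to $2e_i$. In particular it is injective on $W$.

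Choose $e=e_i$ with $\kappa=\kappa_i\ne0$. Since $\chi(2,2)=1$, the element $e^2$ is an allowed monomial. By (5),
$$\partial(e^2)=\partial'(e^2)=\kappa(\psi e+e\psi).$$
For each $\lambda$ of degree three, one of $fF_\lambda$ and $F_\lambda f$ is an ordered monomial, and so it vanishes on $e^2$ by (2). In either case (5) gives $F_\lambda(\psi e+e\psi)=0$. Hence $\psi e+e\psi\in W$.

One of the two summands is $w_i$, so both lie in $W$. They have the same image under $\partial+\partial'$, so $\psi e=e\psi$. Now (6) gives $2\kappa\psi^2=0$, a contradiction. ∎

*Proof of Theorem C.* As in §4, we may assume that $\mathbf q$ is symmetric. Let $\rho$ be the ray of $\delta=\alpha_1+\alpha_2$, and grade $H=B^\rho$ by $H_n=B^\rho_{n\delta}$. Its braiding is given by $(-1)^{mn}$. We check that $\rho\in\Phi$ and that $H$ satisfies the hypotheses of Lemma 5.1.

These conditions involve only heights at most four. By (L) it is enough to check them for slope orders. After exchanging the indices if necessary, we have $\alpha_1\prec\alpha_2$.

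The element $\psi=x_2x_1-q_{21}x_1x_2$ satisfies
$$\Delta\psi=\psi\otimes1+1\otimes\psi+(1-q_{12}q_{21})\,x_2\otimes x_1 .$$
So $\psi$ is a nonzero element of $S_\delta$. Since $B_\delta$ is spanned by $\psi$ and $x_1x_2\in U_\delta$, we get $H_1=k\psi$. In particular $\rho\in\Phi$. Next,
$$\Delta_{2\alpha_2,2\alpha_1}(\psi^2)=q_{12}(1-q_{12}q_{21})^2\,x_2^2\otimes x_1^2 .$$
This is nonzero, because $q_{ii}\ne-1$ implies $x_i^2\ne0$. Thus $\psi^2\ne0$.

The form of §4 is nondegenerate on $H_2$, so some $d\in H_2$ satisfies $(\psi\otimes\psi,\Delta_{1,1}d)=(\psi^2,d)\ne0$. Hence $\Delta_{1,1}\ne0$. Lemma 5.1 shows that $B^\rho$ has no product formula, and Corollary 2.4 completes the proof. ∎
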